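\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mdi}{\mathscr{M}_{\mathrm{di}}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bul}[1]{{\bullet^{#1}}}
\newcommand{\GV}{\stackrel{\mathrm{GV}}{\longrightarrow}}
\newcommand{\demo}{\hfill$\circ$}

\begin{document}
\title{\Large\textbf{Mass erasure on infinitely measured $\R$-trees:\\
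a short proof of the convergence theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mass erasure, introduced by Duquesne and Winkel \cite{DW26}, deletes from a measured $\R$-tree the points that have less than a given mass above them, and puts a new measure on what is left. Gl\"uckstad \cite{G26} extended the operation to discretely infinite measures and proved that it preserves Gromov-vague convergence under a tightness condition.

We give a short proof of this theorem that assumes no result on mass erasure, not even for finite measures. An exact formula expresses the erased mass of a truncated subtree through masses in the original tree, and the Portmanteau theorem lets us pass to the limit in it. The same lemmas give the convergence of mass-erased subtrees and the criterion, in terms of height measures, for recovering Gromov-vague convergence from that of the erasures.
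\end{abstract}

\section{Introduction}
In this paper we give a short proof of the main limit theorem of Gl\"uckstad \cite[Theorem 2.18]{G26} on \emph{mass erasure with infinite measures}. The theorem says that mass erasure commutes with Gromov-vague limits, provided that no mass escapes to infinity through the parts of the trees whose limiting mass is finite. We prove it in full generality.

Continuum trees have been studied through discrete subtrees since the work of Aldous \cite{A91}. One way to produce such subtrees is erasure by length, as in Neveu \cite{N86} and Evans, Pitman and Winter \cite{EPW06}, which is suited to locally compact trees. To treat L\'evy forests that are not locally compact, Duquesne and Winkel \cite{DW26} erased by mass instead. They constructed the operators $\E_h$ on finite measures and proved that they are continuous for the Gromov--Prokhorov topology of \cite{GPW09}. With supercritical forests in view, Gl\"uckstad carried the theory over to infinite measures and to the Gromov-vague topology of Athreya, L\"ohr and Winter \cite{ALW16}.

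The proof in \cite{G26}, which is the only one we know of, is a reduction to the finite case. It surrounds the infinite-mass subtrees of the limit by contour areas in an ambient space and uses these to match cut-off points. It then builds a new embedding in which matched points are close, proves convergence of auxiliary cut-off measures, and compares their erasures with the original ones. The convergence of the erasures themselves is imported from the continuity theorem for finite measures \cite[Theorem 4.21]{DW26}, one of the main results of that paper.

We work directly with masses of subtrees. A balance formula (Lemma \ref{lem:balance}) computes $\E_h\mu$ from these masses. A subtree is a superlevel set of a Gromov product, which is a continuous function on any ambient space, so the masses converge (Lemmas \ref{lem:copies} and \ref{lem:noloss}). The theorem follows by letting $n\to\infty$ in the formula. Apart from textbook facts on $\R$-trees, weak convergence and Gromov-type distances, we use one outside result: Gromov-vague convergence can be realized in a common metric space \cite{ALW16}. The continuity of $\E_h$, $h>0$, for finite measures comes out as a special case.

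Several ingredients are borrowed. The definitions, Lemma \ref{lem:finite} and Corollary \ref{cor:erasure} are from \cite{DW26,G26}. For finite measures the balance formula is a rearrangement of the defining property of $\E_h$ in \cite{DW26}, and the degree count in its proof is that of \cite[Lemma 3.17]{DW26}. The pigeonhole argument for Lemma \ref{lem:noloss}$(i)$ is from \cite[Section 5.2]{G26}. For ultrametric spaces of finite mass, convergence of the family sizes at a fixed depth was studied by Grieshammer, see \cite{Gr19a} and \cite[Lemma 5.3]{Gr19b}. Testing weak convergence on subtrees is familiar when the tree is fixed, see for instance \cite[Section 2]{S20}.

Section \ref{sec:main} contains the definitions and statements, and Section \ref{sec:prelim} a few preliminaries. The balance formula is proved in Section \ref{sec:fixed} and the main theorem in Sections \ref{sub:copies}--\ref{sub:proof}. Section \ref{sub:more}, which the main theorem does not need, deduces two further limit theorems of \cite{G26}.

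\section{Main definitions and results}\label{sec:main}
\subsection{Trees and discretely infinite measures}
\emph{Trees:} Let $(T,d,\rho)$ be a complete and separable rooted $\R$-tree (see \cite{E08}), and let $\mu$ be a Borel measure on $T$ that is finite on bounded sets. The \emph{height} of $x$ is $|x|:=d(\rho,x)$. We write $B_t$, $\overline B_t$ and $S_t$ for the sets of points of height $<t$, $\le t$ and $=t$. For $v\in T$ and $t>0$, put
\[
\theta_v:=\{x\in T : v\in[\rho,x]\},\qquad m(v):=\mu(\theta_v),\qquad C(v,t):=\theta_v\cap B_t .
\]
Two subtrees $\theta_v$ and $\theta_w$ are either nested or disjoint. We call $C(v,t)$ a \emph{cell}. A \emph{branch point} is a point $v\ne\rho$ such that $T\setminus\{v\}$ has at least three components. A radius $t>0$ is \emph{nice} (for $\mu$) if $\mu(S_t)=0$ and $S_t$ contains no branch point. For a sequence $(T_n,d_n,\rho_n,\mu_n)$ of such trees we write $m_n(v):=\mu_n(\theta_v)$ and use the other symbols without an index.

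\medskip\noindent
\emph{Cut-off trees:} For $r>0$ and $A\subseteq S_r$, let
\[
\Cut(T,A):=T\setminus\bigcup_{v\in A}(\theta_v\setminus\{v\}),\qquad \bul r:=\{v\in S_r : m(v)=\infty\}.
\]
\begin{defin}[Discretely infinite measures]
We write $\mu\in\Mdi(T)$ if, for every $r>0$, the set $\bul r$ is finite and $\mu(\Cut(T,\bul r))<\infty$.
\end{defin}
These are the finite or discretely infinite measures of \cite[Definition 2.6]{G26}. Indeed, given the second condition, the points $v\in\overline B_r$ with $m(v)=\infty$ are the ancestors of the points of $\bul r$, so the first condition says that the infinite-mass skeleton is discrete.

\subsection{Mass erasure}
Let $\mu\in\Mdi(T)$ and $h>0$. The \emph{mass-erased subtree} is
\[
\cR_{\mu,h}:=\{\rho\}\cup\{v\in T : m(v)\ge h\}.
\]
Its intersection with each $\overline B_r$ is a finite union of segments (Lemma \ref{lem:finite}). Let $p(x)$ be the highest ancestor of $x$ in $\cR_{\mu,h}$. For $\sigma\in\cR_{\mu,h}$, let $k(\sigma)$ be its out-degree there, that is, the number of components of $(\cR_{\mu,h}\cap\theta_\sigma)\setminus\{\sigma\}$. The \emph{mass erasure} of $\mu$ is $\E_h\mu:=0$ if $\mu(T)<h$, as in \cite{DW26}, and is otherwise the measure given on bounded sets by
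\begin{equation}\label{eq:def}
\E_h\mu:=\mu\circ p^{-1}+h\sum_{\sigma\in\cR_{\mu,h}}(k(\sigma)-1)\,\delta_\sigma .
\end{equation}
If $k(\sigma)=0$, then $p^{-1}(\sigma)=\theta_\sigma$, so the atom at $\sigma$ is $m(\sigma)-h\ge0$. Thus $\E_h\mu$ is a positive measure carried by $\cR_{\mu,h}$, and \eqref{eq:def} is the definition \cite[(4.3)]{G26}. We also set $\E_0\mu:=\mu$.

\begin{lemma}[Balance formula]\label{lem:balance}
Let $\mu\in\Mdi(T)$, $h>0$, $v\in T$ and $t>|v|$, with $\mu(S_t)=0$. Then
\begin{equation}\label{eq:balance}
\E_h\mu(C(v,t))=\mu(C(v,t))-\big(h\wedge m(v)\big)+\sum_{w\in\theta_v\cap S_t}\big(h\wedge m(w)\big)<\infty .
\end{equation}
\end{lemma}
One can read this as saying that erasure sends a mass $h\wedge m(x)$ towards the root through each point $x$. A cell loses what leaves through its base and gains what enters through its top.

\subsection{Limit theorems}
The Gromov--Prokhorov distance $d_{\mathrm{GP}}$ between two finite measures on pointed spaces is the infimum of their Prokhorov distance $d_{\mathrm P}$ over all root-preserving isometric embeddings into a common pointed metric space. The Gromov--Hausdorff distance $d_{\mathrm{GH}}$ is obtained in the same way from the Hausdorff distance $d_{\mathrm H}$. \emph{Gromov-vague convergence}, written $\mu_n\GV\mu$, means that $d_{\mathrm{GP}}(\mu_n|_{\overline B_R},\mu|_{\overline B_R})\to0$ for all but countably many $R>0$; see \cite[Section 2]{ALW16}. The distance $d_{\mathrm{GP}}$ is unchanged if each space is reduced to its root and the support of its measure. We therefore regard $\E_h\mu$ as a measure on $T$, and need not pass to minimal trees or isometry classes.

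From now on $\mu\in\Mdi(T)$ and $\mu_n\in\Mdi(T_n)$, $n\in\mathbb N$. The word \emph{nice} and the symbol $\bul r$ refer to $(T,\mu)$, and \emph{eventually} means for all sufficiently large $n$.

\begin{defin}[Admissible cut-off points and b-tightness]
Let $r$ be nice. Sets $A_n\subseteq T_n$ of points of height $r$ are \emph{admissible at level $r$} if $\#A_n\le\#\bul r$ for all $n$. A sequence of measures $\nu_n$ on $T_n$ is \emph{b-tight on $\Cut(T_n,A_n)$} if
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\nu_n\big(\Cut(T_n,A_n)\setminus\overline B_R\big)=0 .
\]
\end{defin}
Replacing $\overline B_R$ by $B_R$ gives the same condition. The compatible cut-off points of \cite{G26} have cardinality $\#\bul r$, or less if $T_n$ has too few points of height $r$, so they are admissible. Hence our main result contains \cite[Theorem 2.18]{G26}.

\begin{thm}[Convergence of mass erasures]\label{thm:main}
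Let $r_k\to\infty$ be nice radii, and let $(A_n^k)_{n}$ be admissible at level $r_k$ for each $k$. Assume that
\begin{enumerate}[$(i)$]
\item $\mu_n\GV\mu$, and $(\mu_n)$ is b-tight on $\Cut(T_n,A_n^k)$ for each $k$;
\item $h_n\to h$ in $(0,\infty)$.
\end{enumerate}
Then $\E_{h_n}\mu_n\GV\E_h\mu$, and both $(\E_h\mu_n)$ and $(\E_{h_n}\mu_n)$ are b-tight on $\Cut(T_n,A_n^k)$ for each $k$.
\end{thm}

The tools of its proof also give the next two theorems.

\begin{thm}[Convergence of mass-erased subtrees]\label{thm:trees}
Let $(A_n)$ be admissible at a nice level $r$, and let $h_n\to h$ in $(0,\infty)$. Put $K(a):=\cR_{\mu,a}\cap\Cut(T,\bul r)$ and $K_n:=\cR_{\mu_n,h_n}\cap\Cut(T_n,A_n)$. Assume that
\begin{enumerate}[$(i)$]
\item for some $b\in[0,h)$, $\E_b\mu_n\GV\E_b\mu$ and $(\E_b\mu_n)$ is b-tight on $\Cut(T_n,A_n)$;
\item $d_{\mathrm H}(K(a),K(h))\to0$ as $a\downarrow h$.
\end{enumerate}
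Then $d_{\mathrm{GH}}(K_n,K(h))\to0$. If the assumptions hold at arbitrarily high levels $r$, then $\cR_{\mu_n,h_n}\to\cR_{\mu,h}$ in the local Gromov--Hausdorff sense.
\end{thm}
This contains \cite[Theorems 2.19 and 5.15]{G26}. The continuity assumed there implies $(ii)$, because it concerns a family of trees that equals $K(h)$ at $h$ and is contained in $K(a)$ at $a>h$.

\begin{thm}[Height measure criterion]\label{thm:height}
Let $r_k\to\infty$ be nice radii, let $(A_n^k)_n$ be admissible at level $r_k$, and let $h_0>0$. Let $\lambda_n^k$ be the image under $x\mapsto|x|$ of $\mu_n|_{\Cut(T_n,A_n^k)}+h_0\sum_{u\in A_n^k}\delta_u$, and define $\lambda^k$ in the same way from $\mu$ and $\bul{r_k}$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $\mu_n\GV\mu$, and $(\mu_n)$ is b-tight on $\Cut(T_n,A_n^k)$ for each $k$;
\item[$(b)$] $\E_h\mu_n\GV\E_h\mu$ for every $h>0$, and for each $k$ the measures $\lambda_n^k$ are eventually finite and converge weakly to $\lambda^k$.
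\end{itemize}
\end{thm}
In \cite[Theorem 2.20]{G26}, statement $(b)$ also includes b-tightness of the erasures. This follows from $(a)$ by Theorem \ref{thm:main}, and is not needed for the converse.

\section{Levels and topologies}\label{sec:prelim}
\emph{Levels:} Every branch point is the highest common ancestor of two points from a fixed countable dense subset of $T$. Hence all but countably many radii are nice. For $t>0$ the sets $\theta_w\setminus\{w\}$, $w\in S_t$, are open and disjoint, so only countably many are non-empty. If $\mu(S_t)=0$, it follows that
\begin{equation}\label{eq:sum}
\mu\Big(\bigcup_{w\in A}\theta_w\Big)=\sum_{w\in A}m(w)\quad\text{for Borel }A\subseteq S_t,
\qquad\text{and}\qquad \sum_{w\in S_t\setminus\bul t}m(w)<\infty .
\end{equation}

\noindent
\emph{Grids:} An \emph{$\eps$-grid up to $R$} is a sequence $0=t_0<\dots<t_L=R$ with steps at most $\eps$. Its \emph{grid points} in a tree are the points of height $t_j$, $j<L$. To a grid point $v$ of height $t_j$ we attach the cell $C_v:=C(v,t_{j+1})$. These cells partition $B_R$, and every point of $C_v$ is within distance $\eps$ of $v$.

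\medskip\noindent
\emph{Finite configurations:} Let $F\subseteq T$ be a finite set containing $\rho$. Let $F_n=\{v_n:v\in F\}\subseteq T_n$, where $\rho$ corresponds to $\rho_n$ and $d_n(v_n,w_n)\to d(v,w)$ for all $v,w\in F$. If $c_n(v)\to c(v)$ in $[0,\infty)$ for each $v\in F$, then
\begin{equation}\label{eq:finite}
d_{\mathrm{GP}}\Big(\sum_{v\in F}c_n(v)\delta_{v_n},\sum_{v\in F}c(v)\delta_v\Big)\to0
\qquad\text{and}\qquad d_{\mathrm{GH}}(F_n,F)\to0 .
\end{equation}
To see this, embed $F$ in $(\R^F,\|\cdot\|_\infty)$ by the Kuratowski map $v\mapsto(d(v,w)-d(\rho,w))_{w\in F}$, and $F_n$ likewise. The roots go to $0$, and the image of $v_n$ converges to that of $v$.

\medskip
The outside result that we use holds for arbitrary pointed complete separable metric spaces with boundedly finite measures.
\begin{prop}[Common embedding, {\cite[Proposition 4.1]{ALW16}}]\label{prop:embed}
If $\mu_n\GV\mu$, then the sets $\{\rho_n\}\cup\supp\mu_n$ and $\{\rho\}\cup\supp\mu$ can be embedded isometrically in one complete separable metric space $Z$, with all roots sent to the same point, so that $\mu_n|_{\overline B_R}\to\mu|_{\overline B_R}$ weakly on $Z$ for all but countably many $R>0$.
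\end{prop}

\section{Mass erasure in a fixed tree}\label{sec:fixed}
Fix $\mu\in\Mdi(T)$ and $h>0$, and write $\cR:=\cR_{\mu,h}$. We first check that \eqref{eq:def} makes sense.

\begin{lemma}\label{lem:finite}
For each $r>0$, the set $\cR\cap\overline B_r$ is a finite union of segments $[\rho,x]$.
\end{lemma}
\begin{proof}
We may assume that $\mu(T)\ge h$. The measure $\mu':=\mu|_{\Cut(T,\bul r)}+h\sum_{v\in\bul r}\delta_v$ is finite, and our set equals $\{x\in\overline B_r:\mu'(\theta_x)\ge h\}$. So it contains the ancestors of its points and the limits of its increasing sequences, and its antichains have at most $\mu'(T)/h$ elements. Take an antichain of maximal size. Every point of the set is comparable with one of its members. The points of the set above a given member form a chain, which has a highest element because $T$ is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:balance}]
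Write $C:=C(v,t)$, and let $w$ range over $\theta_v\cap S_t$. The right-hand side of \eqref{eq:balance} is finite by \eqref{eq:sum}, since $\bul t$ is finite. If $m(v)<h$, both sides vanish, because $m(v)=\mu(C)+\sum_w m(w)$.

Let $m(v)\ge h$. Then $p^{-1}(C)$ consists of $C$ and the subtrees $\theta_w$ with $m(w)<h$, so
\[
\mu(p^{-1}(C))=\mu(C)+\sum_{w:\,m(w)<h}m(w).
\]
In a finite rooted tree the sum of the out-degrees is the number of vertices minus one. We apply this to $\cR\cap\theta_v\cap\overline B_t$, rooted at $v$, in which the points of height $t$ have out-degree zero. This gives
\[
\sum_{\sigma\in\cR\cap C}(k(\sigma)-1)=\#\{w:m(w)\ge h\}-1 .
\]
Inserting the two displays in \eqref{eq:def} yields \eqref{eq:balance}.
\end{proof}

\begin{cor}[Erasure property]\label{cor:erasure}
We have $\E_h\mu(\theta_v)=(m(v)-h)_+$ for all $v\in T$. Moreover, for $A\subseteq S_r$ and $R>r$,
\begin{equation}\label{eq:tail}
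\E_h\mu\big(\Cut(T,A)\setminus\overline B_R\big)\le\mu\big(\Cut(T,A)\setminus B_R\big).
\end{equation}
In particular $\E_h\mu\in\Mdi(T)$, with the same sets $\bul r$ as $\mu$.
\end{cor}
\begin{proof}
Let $t\to\infty$ through nice radii in \eqref{eq:balance}. If $m(v)<\infty$, the sum is at most $\mu(\theta_v\setminus B_t)\to0$, so the limit is $m(v)-(h\wedge m(v))$. If $m(v)=\infty$, the limit is infinite. This proves the first claim. The set on the left of \eqref{eq:tail} is covered by countably many disjoint subtrees $\theta_w$, $w\in S_R$, that lie in the set on the right. So the first claim implies \eqref{eq:tail}.
\end{proof}

\section{Mass erasure along a convergent sequence}\label{sec:gromov}
\subsection{Copies of points and masses of subtrees}\label{sub:copies}
Let $V\subseteq T$ consist of $\rho$ and all points $v$ of nice height with $m(v)>0$.

\begin{lemma}[Copies]\label{lem:copies}
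Suppose that $\mu_n\GV\mu$. To each $v\in V$ one can assign points $v_n\in T_n$ with $|v_n|=|v|$, defined for large $n$, so that for all $v,w\in V$ and all nice $t$:
\begin{enumerate}[$(i)$]
\item $d_n(v_n,w_n)\to d(v,w)$;
\item eventually, $w_n\in\theta_{v_n}$ if and only if $w\in\theta_v$;
\item $\mu_n(C(v_n,t))\to\mu(C(v,t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the space $(Z,d_Z)$ of Proposition \ref{prop:embed}, and let $|z|$ denote the distance to the common root. The Gromov product
\[
\langle x,z\rangle:=\tfrac12\big(|x|+|z|-d_Z(x,z)\big)
\]
is $1$-Lipschitz in each variable. For two points of the same tree, it is the height of their highest common ancestor.

Let $v\in V\setminus\{\rho\}$ and $s:=|v|$. Since $\mu(\theta_v\setminus\{v\})>0$, we can fix a point $x\in\supp\mu$ strictly above $v$. By the Portmanteau theorem every neighbourhood of $x$ in $Z$ eventually has positive $\mu_n$-mass, so there are $x_n\in\supp\mu_n$ with $x_n\to x$. Eventually $|x_n|>s$, and we let $v_n$ be the ancestor of $x_n$ at height $s$. For $z\in\supp\mu$ and $z'\in\supp\mu_n$ we then have
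\begin{equation}\label{eq:half}
z\in\theta_v\iff\langle x,z\rangle\ge s,\qquad\quad z'\in\theta_{v_n}\iff\langle x_n,z'\rangle\ge s .
\end{equation}
As $v$ is not a branch point, we also have
\begin{equation}\label{eq:boundary}
\langle x,z\rangle=s\ \Longrightarrow\ z=v .
\end{equation}
For $v=\rho$ we take $x=\rho$ and $v_n=x_n=\rho_n$. Let $y$ and $y_n$ be the points chosen in this way for $w$.

For $(i)$, note that $d(v,w)=|v|+|w|-2\min\{|v|,|w|,\langle x,y\rangle\}$. The same formula holds in $T_n$, and $\langle x_n,y_n\rangle\to\langle x,y\rangle$.

Claim $(ii)$ is trivial unless $|w|\ge|v|=s>0$. In that case the two conditions read $\langle x_n,y_n\rangle\ge s$ and $\langle x,y\rangle\ge s$. They eventually agree, because $\langle x,y\rangle\ne s$ by \eqref{eq:boundary}.

For $v=\rho$, claim $(iii)$ is the Portmanteau theorem for $B_t$. Otherwise, take $R>t$ as in Proposition \ref{prop:embed}. The maps $z\mapsto(\langle x_n,z\rangle,|z|)$ converge uniformly on $Z$ to the continuous map $z\mapsto(\langle x,z\rangle,|z|)$. So the corresponding images of $\mu_n|_{\overline B_R}$ converge weakly on $\R^2$ to that of $\mu|_{\overline B_R}$. By \eqref{eq:boundary} and $\mu(\{v\})=\mu(S_t)=0$, the limit gives no mass to the boundary of $[s,\infty)\times(-\infty,t)$. The masses of this quadrant therefore converge, which by \eqref{eq:half} is $(iii)$.
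\end{proof}

We call $v_n$ the \emph{copy} of $v$, and write $F_n:=\{v_n:v\in F\}$ for finite $F\subseteq V$. By $(i)$, the map $F\to F_n$ is eventually bijective. Only the auxiliary points $x_n$ had to converge in $Z$. The copies need not even be embedded, which is why any common embedding will do. We now use b-tightness to pass from cells to unbounded sets.

\begin{lemma}[No loss of mass]\label{lem:noloss}
Suppose that $\mu_n\GV\mu$, that $(A_n)$ is admissible at a nice level $r$, and that $(\mu_n)$ is b-tight on $\Cut(T_n,A_n)$. Then:
\begin{enumerate}[$(i)$]
\item $A_n=\{v_n:v\in\bul r\}$ eventually.
\item $m_n(v_n)\to m(v)$ in $[0,\infty]$ for all $v\in V\cap\Cut(T,\bul r)$.
\item Let $t$ be nice, and let $F\subseteq V$ be a finite set whose subtrees $\theta_w$ are disjoint and cover $\bul r$. Then $\mu_n(U_n)\to\mu(U)$, where
\[
U:=T\setminus\Big(B_t\cup\bigcup_{w\in F}\theta_w\Big),\qquad
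U_n:=T_n\setminus\Big(B_t\cup\bigcup_{w\in F}\theta_{w_n}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Letting $t\to\infty$ in Lemma \ref{lem:copies}$(iii)$ gives $\liminf_n m_n(v_n)\ge m(v)$ for all $v\in V$. This proves $(ii)$ when $m(v)=\infty$.

For $(i)$, choose a nice $R$ with $\limsup_n\mu_n(\Cut(T_n,A_n)\setminus B_R)<\infty$. Since $\mu_n(B_R)$ converges, we get $\limsup_n\mu_n(\Cut(T_n,A_n))<\infty$. For $v\in\bul r$ we have $m_n(v_n)\to\infty$. So eventually $\theta_{v_n}\not\subseteq\Cut(T_n,A_n)$, which means that $v_n\in A_n$. These $\#\bul r$ copies are eventually distinct, and then they exhaust $A_n$.

It remains to show that $\mu_n(D_n)\to\mu(D)$ when $(D_n,D)$ is either $(\theta_{v_n},\theta_v)$, with $v$ as in $(ii)$ and $m(v)<\infty$, or $(U_n,U)$. In the first case $v$ is comparable with no point of $\bul r$. In the second, each point of $\bul r$ has an ancestor in $F$. Either way, $(i)$ and Lemma \ref{lem:copies}$(ii)$ show that $D_n\subseteq\Cut(T_n,A_n)$ eventually. By b-tightness it is thus enough to know that $\mu_n(D_n\cap B_R)\to\mu(D\cap B_R)$ for all large nice $R$. In the first case this is Lemma \ref{lem:copies}$(iii)$. In the second it follows from the same statement, since for $R>t$
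\[
\mu(U\cap B_R)=\mu(B_R)-\mu(B_t)-\sum_{w\in F}\big(\mu(C(w,R))-\mu(C(w,t))\big),
\]
and the corresponding identity eventually holds in $T_n$.
\end{proof}

\subsection{Convergence of mass erasures}\label{sub:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Both b-tightness claims follow from \eqref{eq:tail}, applied in $T_n$. Put $\nu:=\E_h\mu$ and $\nu_n:=\E_{h_n}\mu_n$. Call $t$ \emph{good} if it is nice and $S_t$ is a null set for $\nu$ and for all $\mu_n$ and $\nu_n$. All but countably many radii are good.

\medskip\noindent
\emph{Step 1: masses of cells.} We claim that
\begin{equation}\label{eq:cells}
\nu_n(C(v_n,t))\to\nu(C(v,t))\qquad\text{for all }v\in V\text{ and all good }t>|v|.
\end{equation}
We use Lemma \ref{lem:noloss} at a level $r=r_k>t$. Given $\eps>0$, by \eqref{eq:sum} there is a finite set $F$ with $\bul t\subseteq F\subseteq V\cap S_t$ and $\sum_{w\in S_t\setminus F}m(w)<\eps$. Every point of $\bul r$ has an ancestor in $\bul t$, so Lemma \ref{lem:noloss}$(iii)$ and \eqref{eq:sum} give, in $T_n$,
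\[
\sum_{u\in S_t\setminus F_n}m_n(u)<\eps\qquad\text{eventually}.
\]
Expand both sides of \eqref{eq:cells} by the balance formula \eqref{eq:balance}. In the two sums, the points outside $F_n$ and $F$ contribute less than $\eps$. By Lemma \ref{lem:copies}$(ii)$, what remains of $\nu_n(C(v_n,t))$ is eventually
\[
\mu_n(C(v_n,t))-\big(h_n\wedge m_n(v_n)\big)+\sum_{w\in F\cap\theta_v}\big(h_n\wedge m_n(w_n)\big).
\]
By Lemmas \ref{lem:copies}$(iii)$ and \ref{lem:noloss}$(ii)$, this converges term by term to what remains of $\nu(C(v,t))$. As $\eps$ was arbitrary, \eqref{eq:cells} follows.

\medskip\noindent
\emph{Step 2: from cells to measures.} Fix a good $R$, an $\eps>0$, and an $\eps$-grid up to $R$ whose positive levels are good. Only countably many grid points of $T$ lie in $V$. The cells of the others do not meet $\cR_{\mu,h}$, which carries $\nu$. So there is a finite set $F\subseteq V$ of grid points, containing $\rho$, with
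\[
\nu(B_R)-\sum_{v\in F}\nu(C_v)<\eps .
\]
Since $B_R=C(\rho,R)$, it follows from \eqref{eq:cells} that eventually $\nu_n(B_R)-\sum_{v\in F}\nu_n(C_{v_n})<\eps$ as well. The copies $v_n$ are eventually distinct grid points of $T_n$, so their cells are disjoint. Moving the mass of each chosen cell to its base and discarding the rest, we find that eventually
\[
d_{\mathrm P}\Big(\nu|_{\overline B_R},\sum_{v\in F}\nu(C_v)\delta_v\Big)\le\eps,\qquad
d_{\mathrm P}\Big(\nu_n|_{\overline B_R},\sum_{v\in F}\nu_n(C_{v_n})\delta_{v_n}\Big)\le\eps .
\]
The weights of these finite configurations converge by \eqref{eq:cells}, and their distances by Lemma \ref{lem:copies}$(i)$. Hence \eqref{eq:finite} gives $\limsup_n d_{\mathrm{GP}}(\nu_n|_{\overline B_R},\nu|_{\overline B_R})\le2\eps$. This holds for every $\eps>0$ and every good $R$, so $\nu_n\GV\nu$.
\end{proof}

\subsection{Mass-erased subtrees and height measures}\label{sub:more}
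\begin{proof}[Proof of Theorem \ref{thm:trees}]
First let $b=0$, and write $K:=K(h)$. By b-tightness there is a nice $R>r$ with $\mu(\Cut(T,\bul r)\setminus B_R)<h$ and, eventually, $\mu_n(\Cut(T_n,A_n)\setminus B_R)<h_n$. Then $K$ and $K_n$ lie in $B_R$, and they are compact by Lemma \ref{lem:finite}. Fix an $\eps$-grid up to $R$ with nice positive levels. Let $G\subseteq V$ be the finite set of grid points in $K$, and let $G^+:=\{\rho\}\cup\{v\in G:m(v)>h\}$. We claim that eventually
\begin{equation}\label{eq:sandwich}
G_n^+\subseteq\{\text{grid points in }K_n\}\subseteq G_n .
\end{equation}
The first inclusion follows from Lemmas \ref{lem:copies}$(ii)$ and \ref{lem:noloss}$(i,ii)$. For the second, fix a grid level $t>0$. In Lemma \ref{lem:noloss}$(iii)$, let $F$ consist of $\bul{t\wedge r}$ and enough points of $V\cap S_t\cap\Cut(T,\bul r)$ to make $\mu(U)<h$. Eventually $\mu_n(U_n)<h_n$, so each $u\in K_n\cap S_t$ lies in $\theta_{w_n}$ for some $w\in F$. As $u$ is not strictly above a point of $A_n$, we have $u=w_n$. For large $n$, Lemma \ref{lem:noloss}$(ii)$ rules out those $w\in F$ with $m(w)<h$. Hence $w\in G$, which proves \eqref{eq:sandwich}.

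The set $G$ is $\eps$-dense in $K$. For $a>h$, every point of $K(a)$ is within $\eps$ of $G^+$, so assumption $(ii)$ makes $G^+$ a $2\eps$-dense subset of $K$. By Lemma \ref{lem:copies}$(i)$, the set $G_n^+$ is eventually $3\eps$-dense in $G_n$, and then \eqref{eq:sandwich} gives $d_{\mathrm H}(K_n,G_n)\le3\eps$. By \eqref{eq:finite} we get $\limsup_n d_{\mathrm{GH}}(K_n,K)\le4\eps$, as required. The local statement follows, because intersecting two rooted trees with $\overline B_t$ at most doubles their Gromov--Hausdorff distance.

Now let $b>0$. Corollary \ref{cor:erasure} gives $\cR_{\mu,a}=\cR_{\E_b\mu,a-b}$ for $a>b$, and likewise for $\mu_n$. So we can apply the first case to $\E_b\mu_n$, $\E_b\mu$ and $h_n-b$, once we know that $\E_b\mu(S_r)=0$. Let $u$ be one of the finitely many points of $\cR_{\mu,b}\cap S_r$. It is neither a branch point nor an atom of $\mu$. If $k(u)=1$, then $p^{-1}(u)=\{u\}$. If $k(u)=0$, then $\theta_u\setminus\{u\}$ is an increasing union of subtrees of mass less than $b$, so $m(u)=b$. In both cases \eqref{eq:def} gives $\E_b\mu(\{u\})=0$.
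\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Assume $(a)$. The erasures converge by Theorem \ref{thm:main}. Fix $k$, put $r:=r_k$, and let $U_n(t)$ be the set in Lemma \ref{lem:noloss}$(iii)$ with $F=\bul r$. Eventually $\lambda_n^k([0,t))=\mu_n(B_t)$ for $t\le r$, and $\lambda_n^k([t,\infty))=\mu_n(U_n(t))$ for $t>r$, while
\[
\lambda_n^k([0,\infty))=\mu_n(B_r)+\mu_n(U_n(r))+\mu_n(A_n^k)+h_0\,\#\bul r .
\]
Here $\mu_n(A_n^k)\le\mu_n(S_r)\to0$ by the Portmanteau theorem. So the total masses converge, and so do the distribution functions at all nice $t$. This proves $(b)$.

Assume $(b)$. Weak convergence of the $\lambda_n^k$ gives the b-tightness in $(a)$, and also $\mu_n(B_t)\to\mu(B_t)$ for all nice $t$. Let $h$ range over the positive rationals. Take an $\eps$-grid up to $R$ whose positive levels are nice and carry no mass under any of the measures $\mu_n$, $\E_h\mu_n$ and $\E_h\mu$. This excludes only countably many $R$. Put
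\[
W_h(t):=\sum_{w\in S_t}\big(h\wedge m(w)\big),
\]
and define $W_{h,n}(t)$ in the same way in $T_n$. Summing \eqref{eq:balance} over the cells of the grid gives $\sum_v|\E_h\mu(C_v)-\mu(C_v)|\le2\sum_{j=0}^LW_h(t_j)$. After moving the mass of each cell to its base, we obtain
\[
d_{\mathrm P}\big(\mu|_{\overline B_R},(\E_h\mu)|_{\overline B_R}\big)\le2\eps+2\sum_{j=0}^LW_h(t_j),
\]
and the same holds in $T_n$. For $j\ge1$, formula \eqref{eq:balance} at the root reads
\[
W_{h,n}(t_j)=\E_h\mu_n(B_{t_j})-\mu_n(B_{t_j})+\big(h\wedge\mu_n(T_n)\big).
\]
The first two terms converge to their counterparts in $T$. Hence $\limsup_nW_{h,n}(t_j)\le W_h(t_j)+h$, which is also true for $j=0$. The triangle inequality now gives
\[
\limsup_{n\to\infty}d_{\mathrm{GP}}\big(\mu_n|_{\overline B_R},\mu|_{\overline B_R}\big)\le4\eps+4\sum_{j=0}^L\big(W_h(t_j)+h\big).
\]
By \eqref{eq:sum} and dominated convergence, $W_h(t_j)\to0$ as $h\to0$. Letting $h\to0$ and then $\eps\to0$ proves $(a)$.
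\end{proof}

\begin{rmk}
We have not reproduced two further assertions of \cite{G26}, because they need additional hypotheses. Neither bears on the theorems above.

i) A footnote to \cite[Theorem 2.19]{G26} drops the continuity assumption when $h_n=h$. However, on $T=[0,1]$ with $\mu_n=(1-\frac1n)\delta_1$ and $\mu=\delta_1$, we have $\cR_{\mu_n,1}=\{0\}$ and $\cR_{\mu,1}=[0,1]$.

ii) The existence statement \cite[Theorem 2.22]{G26} asserts that, under b-tightness conditions, limits of $(\E_{h_p}\mu_n)_n$ along a sequence $h_p\downarrow0$ are the erasures of a single measure $\mu$. Let $\beta$ be the counting measure on the vertices of the complete infinite binary tree with unit edges, and let $\mu_n:=\beta/n$. Every subtree has infinite mass, so \eqref{eq:def} gives $\E_h\mu_n=(h+\frac1n)\beta\GV h\beta$. All cut-off trees are balls, so the b-tightness conditions hold. If $\E_{h_p}\mu$ were isometric to $h_p\beta$ for all $p$, then \eqref{eq:balance} would give $\mu(B_t)\le h_p\beta(B_t)+h_p\to0$ for every nice $t$. Thus $\mu=0$ and $\E_{h_p}\mu=0$, a contradiction.\demo
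\end{rmk}

\end{document}
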